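\documentclass[11pt,reqno]{amsart}
\usepackage{amsfonts,amsmath,amssymb}
\usepackage{enumerate}
\usepackage{hyperref}

\newcommand{\rl}{{\mathbb{R}}}
\newcommand{\cx}{{\mathbb{C}}}
\newcommand{\om}{\omega}
\newcommand{\e}{\varepsilon}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Lev}{\mathcal{L}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\cball}[2]{\overline{\mathbb{B}(#1,#2)}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}

\numberwithin{equation}{section}

\begin{document}
\title[Subanalytic isotropic sets]{Subanalytic isotropic sets are locally polynomially convex}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that an isotropic subset of $\cx^n$ which is subanalytic, or is $C^2$-equivalent to a subanalytic set, is locally polynomially convex at every point. This covers open Whitney umbrellas of all dimensions and all real analytic Lagrangian singularities, isolated or not.
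\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}

In this paper we extend a theorem of Mitrea and Shafikov \cite{MS} from one Lagrangian singularity in $\cx^2$ to all subanalytic Lagrangian singularities in all dimensions. Their theorem concerns the standard open Whitney umbrella
\begin{equation*}
\Sigma=\left\{\left(ts+it^2,\ \tfrac23t^3+is\right) : (t,s)\in\rl^2\right\}\subset\cx^2,
\end{equation*}
a semialgebraic surface which is singular at the origin and Lagrangian for the standard symplectic form $\om_{\rm st}$. It states that the image of $\Sigma$ under any smooth symplectomorphism is locally polynomially convex at the singular point. We call a set $L\subset\cx^n$ \textit{locally polynomially convex} at $p\in L$ if $L\cap\cball{p}{\e}$ is compact and polynomially convex for all small $\e>0$.

By a \textit{Hermitian form} we mean a smooth positive $(1,1)$-form $\om$, not necessarily closed. A set $L$ is \textit{isotropic} for $\om$ if $\om$ vanishes on $T_zL$ at every point $z$ near which $L$ is a $C^1$ submanifold. We prove the following.

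\begin{theorem}\label{t.main}
Let $X$ be a closed subanalytic subset of an open set $V\subset\rl^m$, and let $\phi:V\to\cx^n$ be an embedding of class $C^2$. Suppose that $L=\phi(X)$ is isotropic for a Hermitian form $\om$ defined near $L$. Then $L$ is locally polynomially convex at each of its points.
\end{theorem}

The theorem of \cite{MS} is the case where $X=\Sigma$, $\om=\om_{\rm st}$ and $\phi$ is a $C^\infty$ symplectomorphism. For generic $\phi$ it had been obtained by Shafikov and Sukhov \cite{SS1}, \cite{SS2}, who also treated two Lagrangian submanifolds of $\cx^n$ meeting transversally \cite{SS2}. The singular point is isolated in all these results, and their proofs use its normal form. For totally real linear subspaces, unions of two were settled by Weinstock \cite{W}, while for three or more only partial results are available; see \cite{T}, \cite{Go}, \cite{AG}. Theorem~\ref{t.main} has the following consequences.

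\begin{cor}\label{c.approx}
Let $L$ be as in Theorem~\ref{t.main} and let $p\in L$. If $\e>0$ is small, then holomorphic polynomials are dense in $C(K)$ for every compact set $K\subset L\cap\cball{p}{\e}$.
\end{cor}

\begin{cor}\label{c.examples}
The conclusions of Theorem~\ref{t.main} and Corollary~\ref{c.approx} hold for the following subsets of $(\cx^n,\om_{\rm st})$ and for their images under $C^2$ symplectomorphisms:
\begin{enumerate}[(i)]
\item the image of a closed ball under a map $f$, real analytic near the ball, with $f^*\om_{\rm st}=0$; in particular, the open Whitney umbrellas of all dimensions and types \cite{Giv}, \cite{Is};
\item a finite union of closed real analytic Lagrangian submanifolds of an open set, with arbitrary intersections;
\item a closed subanalytic isotropic cone with vertex at $0$, for instance any finite union of Lagrangian subspaces.
\end{enumerate}
Moreover, every compact subset $K$ of a cone as in (iii) is polynomially convex, and polynomials are dense in $C(K)$.
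\end{cor}

Neither of the two main hypotheses of the theorem can be dropped. A union of two totally real planes in $\cx^2$ need not be locally polynomially convex \cite{W}. The union of $\rl$ and the smooth curve $y=e^{-1/x^2}\sin(1/x)$ is isotropic in $\cx$, but contains loops arbitrarily close to $0$. We note that the computation in \cite{MS} uses only that $D\phi(0)$ is symplectic. Images of $\Sigma$ that are not isotropic for any Hermitian form are not considered here.

The proofs in \cite{SS1}, \cite{SS2}, \cite{MS} for the umbrella determine the phase portrait of a characteristic foliation and then apply a lemma of Duval \cite{Duv} and J\"oricke \cite{Jor}. We keep their strategy of studying the points where the hull meets the set, but we use no foliation. Instead we construct a function $\rho$, close to $\frac12|z-p|^2\log(1/|z-p|)$, whose gradient is tangent to all strata of $L$. By isotropy, $d^c\rho$ then vanishes on the strata. A boundary maximum principle, which replaces Duval's lemma and holds also at singular points, shows that $\rho$ cannot attain a maximum on the nontrivial part of the hull. The relation between isotropy and convexity goes back to Duval and Sibony \cite{DS}, and the tangency condition is the one that defines regular Lagrangians in \cite{EGL}.

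The construction of $\rho$ is a problem in real geometry. We proceed stratum by stratum, as one does for vector fields on the Lipschitz stratifications of Mostowski \cite{Mo} and Parusi\'nski \cite{P}. The new point is to use vectors along which a subanalytic function $f$ has derivative $f\log(1/|f|)+O(f)$. Such vectors can be lifted from one stratum to the next, and up to Lipschitz errors they form the gradient of an explicit function. The logarithm makes the Hessian of this function large enough to absorb the errors.

Singular Lagrangians arise naturally in complex analysis. Givental \cite{Giv} realized every compact surface as a Lagrangian surface in $\cx^2$ with umbrellas and double points, and Nemirovski and Siegel \cite{NS} used cones over Legendrian knots to construct rationally convex domains. In higher dimensions the singular set of an umbrella is no longer discrete, which is the reason for allowing general strata. We also mention that Corollary~\ref{c.examples}, combined with a theorem of Alagandala and Gorai \cite{AG}, gives Carleman approximation on every finite union of pairwise transverse Lagrangian subspaces.

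%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Reduction to a Tangent Gradient Field}\label{s.red}

In this section we deduce the results stated above from Proposition~\ref{p.pot}. That proposition involves neither the complex structure nor isotropy, and is proved in Sections~\ref{s.strat}--\ref{s.final}. We write $Du$ and $D^2u$ for the differential and the real Hessian of $u$, and $C^{1,1}$ for the class of functions with Lipschitz differential.

\subsection{The potentials}
Fix $p\in L$. In this section gradients are taken in the Riemannian metric $g(u,v)=\om(u,iv)$. Given a partition of $L$ into submanifolds $S_j$, we say that a $C^1$ function $u$ \textit{has tangent gradient} if $\nabla u(z)\in T_zS_j$ for all $j$ and all $z\in S_j$ in the domain of $u$.

\begin{prop}\label{p.pot}
There are a neighbourhood $U$ of $p$ and closed subsets
$\{p\}=L_0\subset L_1\subset\dots\subset L_s=L\cap U$
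of $U$, with $\phi^{-1}(L_j)$ subanalytic, such that the strata $S_0=L_0$, $S_j=L_j\setminus L_{j-1}$ are $C^2$ submanifolds and the following holds. Let $q\in S=S_k$, and let $|h^\perp|$ denote the $g_q$-length of the component of a vector $h$ normal to $T_qS$. Then, in a neighbourhood of $q$:
\begin{enumerate}[(i)]
\item If $z\in S_j$, every unit vector in $T_qS$ is at distance $O(|z-q|)$ from $T_zS_j$.
\item There is a function $d\ge0$ with zero set $S$ such that $r=d^2/2$ is of class $C^2$ and $D^2r(q)(h,h)=|h^\perp|^2$. There is a $C^1$ function $\rho$ with tangent gradient, locally $C^{1,1}$ off $L$, such that, with $\Lambda=\log(1/d)$,
\begin{equation}\label{e.rho}
\rho=\Lambda r+O(d^2),\qquad D\rho=\Lambda\,Dr+O(d),
\end{equation}
and, almost everywhere off $L$,
\begin{equation}\label{e.hess}
D^2\rho(z)(h,h)\ge\Lambda\left(|h^\perp|^2-o(1)|h|^2\right)\quad\text{as } z\to q.
\end{equation}
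\item Near each $q'\in S_j$, $j>k$, one has $\rho=\gamma+\sigma$, where $\gamma\in C^{1,1}$, $\sigma(q')=0$, and for every $M>0$ the inequality $\sigma\ge M\dist(\cdot,S_j)^2$ holds in some neighbourhood of $q'$.
\item For every smooth function $b$ there is a $C^{1,1}$ function $\beta$ near $q$ with tangent gradient such that $\beta=b$ on $S$.
\end{enumerate}
\end{prop}

These statements are unaffected by a smooth change of coordinates.

Observe that \textit{every stratum is isotropic}. Indeed, given a nonempty open subset of $L\cap U$, let $S_j$ be the last stratum that meets it. Near the points of this intersection $L$ coincides with $S_j$, so $\om$ vanishes there on $TS_j$. Such points are therefore dense in $L\cap U$, and (i) shows in the limit that $\om$ vanishes on $T_qS_k$ for every $q\in S_k$.

\subsection{A maximum principle on the strata}
Suppose that $\cball{p}{\e}\subset U$. Let $K=L\cap\cball{p}{\e}$, let $\widehat K$ be its polynomially convex hull, and put
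\[
Y=\overline{\widehat K\setminus K}.
\]
Since $\widehat K\subset\cball{p}{\e}$, we have $Y\setminus L=\widehat K\setminus K$, and this set is dense in $Y$. We have to show that $Y$ is empty when $\e$ is small. The first lemma is standard.

\begin{lemma}\label{l.rossi}
If $W$ is continuous and strictly plurisubharmonic near $z\in Y\setminus L$, then $W|_Y$ has no local maximum at $z$.
\end{lemma}

\begin{proof}
Let $B$ be any sufficiently small ball centred at $z$. By Rossi's local maximum principle \cite{Ros}, $z$ lies in the polynomial hull of $Y\cap\partial B$. This hull equals the plurisubharmonic hull taken in a slightly larger ball \cite[Theorem 4.3.4]{H}. Using the plurisubharmonic function $W-c|\cdot-z|^2$, with $c>0$ small, we get $W(z)<\max_{Y\cap\partial B}W$.
\end{proof}

\begin{defn}
A function $W$ is \textit{steep} at $q\in S_k$ if there is a $C^{1,1}$ function $\gamma$ near $q$ with
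\[
\gamma(q)=W(q),\qquad 0\ne\nabla\gamma(q)\in T_qS_k,
\]
such that for every $M>0$ one has $W\ge\gamma+M\dist(\cdot,S_k)^2$ in some neighbourhood of $q$.
\end{defn}

\begin{prop}\label{p.max}
If $W$ is steep at $q\in Y\cap S_k$, then $W|_Y$ has no local maximum at $q$.
\end{prop}

\begin{proof}
We use descending induction on $k$, so we assume the statement for all strata $S_j$ with $j>k$. Suppose that $W|_Y$ has a local maximum at $q$. Let $S=S_k$, let $l=\dim S\ge1$, and take $d,r,\Lambda,\rho$ from Proposition~\ref{p.pot}.

\smallskip
\textit{Step 1. Choice of coordinates.}
Since $T_qS$ is isotropic, there are complex affine coordinates $z=(\zeta,w)\in\cx^l\times\cx^{n-l}$, $\zeta=x+iy$, centred at $q$, in which $\om_q=\om_{\rm st}$, $T_qS=\{y=0,\ w=0\}$, and $\nabla\gamma(q)$ is a positive multiple of $\partial/\partial x_1$. Then $S$ is a graph
\[
y=Q'(x)+o(|x|^2),\qquad w=Q''(x)+o(|x|^2),
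\]
with $Q'$, $Q''$ quadratic. After the holomorphic change $(\zeta,w)\mapsto(\zeta-iQ'(\zeta),w-Q''(\zeta))$ we have $Q'=0$ and $Q''=0$. Let $\nu(z)$ be the difference between $z$ and the point of $S$ with the same $x$-coordinate. Taylor's formula for $r$ and \eqref{e.rho} give, as $z\to0$,
\begin{equation}\label{e.nu}
\begin{gathered}
\nu=(iy,w)+o(|z|^2),\qquad |\nu|=(1+o(1))\,d,\\
\nabla r=\nu+o(d),\qquad\nabla\rho=\Lambda\,(\nu+o(d)).
\end{gathered}
\end{equation}

By steepness there is $C>0$ such that, for every $M$, the inequality $x_1\le C|z|^2-Md^2$ holds on $Y$ near $0$. Replace $z_1$ by $z_1-(C+2)(z_1^2+\dots+z_l^2)$. This preserves the normalizations above, hence also \eqref{e.nu}. The real part of the new coordinate is at most
\[
x_1-(C+2)|z|^2+2(C+2)(|y|^2+|w|^2).
\]
Therefore, in the new coordinates,
\begin{equation}\label{e.cap}
|z|^2\le-x_1\quad\text{and}\quad d^2=o(|x_1|)\qquad\text{for } z\in Y,\ z\to0.
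\end{equation}

Fix a small closed coordinate ball about $0$ on which the first inequality holds. For small $t>0$ let $Y_t$ be the set of points of $Y$ in this ball with $x_1\ge-t$. It is compact and lies in $\{|z|\le\sqrt t\}$, so it is a neighbourhood in $Y$ of each of its points with $x_1>-t$. Put
\[
a(t)=\max_{Y_t}d,\qquad\mu=\mu(t)=a(2t)+t.
\]
We have $a(t)>0$, because $0$ is a limit of points of $Y\setminus L$, and $a(t)=o(\sqrt t)$ by \eqref{e.cap}. From now on $o(\cdot)$ refers to $t\to0$ and is uniform on the set considered.

Let $\beta$ be given by Proposition~\ref{p.pot}(iv) for $b=x_1$. Then $\nabla\beta(0)=\partial/\partial x_1$. Thus $\beta-x_1$ vanishes on $S$ and has differential $O(|z|)$, so $\beta-x_1=O(|z|d)$. By \eqref{e.cap},
\begin{equation}\label{e.beta}
\beta=(1+o(1))\,x_1\le0\quad\text{on } Y_t.
\end{equation}

The induction hypothesis will be used in the following form.
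\begin{itemize}
\item[$(*)$] \textit{Let $z^*\in Y\setminus S$ be close to $0$, and let $G$ be $C^{1,1}$ near $(\rho(z^*),\beta(z^*))$, with $\partial_1G>0$. If $G(\rho,\beta)|_Y$ has a local maximum at $z^*$, then $z^*\notin L$.}
\end{itemize}
Indeed, otherwise $z^*\in S_j$ for some $j>k$. Write $\rho=\gamma^*+\sigma$ near $z^*$ as in Proposition~\ref{p.pot}(iii). Then $G(\rho,\beta)\ge G(\gamma^*,\beta)+c\sigma$ near $z^*$, for some $c>0$. Since $\sigma$ has a minimum at $z^*$, the gradient of $G(\gamma^*,\beta)$ at $z^*$ is $\partial_1G\,\nabla\rho+\partial_2G\,\nabla\beta$, which is tangent to $S_j$. It is nonzero, because by \eqref{e.nu} the nonzero vectors $\nabla\rho$ and $\nabla\beta$ are almost orthogonal. So $G(\rho,\beta)$ is steep at $z^*$, contrary to the induction hypothesis.

\smallskip
\textit{Step 2. We show that}
\begin{equation}\label{e.y}
|y|=o(\mu)\quad\textit{on } Y_t.
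\end{equation}
First we estimate $y$ on $L$. Let $u\in T_zS_j$ be a unit vector and let $1\le\alpha\le l$. By Proposition~\ref{p.pot}(i), $\partial/\partial x_\alpha$ is within $O(|z|)$ of the isotropic space $T_zS_j$. Hence
\[
Dy_\alpha(u)=\om_q(\partial/\partial x_\alpha,u)=O(|z|).
\]
The vector field $-\nabla\rho/|\nabla\rho|$ is continuous on the locally compact set $L\setminus S$ near $0$, and is tangent to the strata. By Nagumo's theorem \cite[Chapter 4]{AC}, a continuous vector field which lies in the tangent cone of a locally compact set at each point has a local trajectory inside that set starting at any given point. Take a maximal such trajectory starting at $z\in L\setminus S$. By \eqref{e.nu}, $d$ decreases along it at rate at least $1/2$. It therefore has length at most $2d(z)$ and converges to a point of $S$. Integrating $Dy_\alpha$ along it, we get $|y|\le C|z|d+o(|z|^2)$ on $L$. In particular,
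\begin{equation}\label{e.yL}
|y|=o(t)\quad\text{on } L\cap Y_{2t}.
\end{equation}

A pluriharmonic function $H$ attains its maximum over $Y_{2t}$ on $L$ or on $\{x_1=-2t\}$. To see this, apply Lemma~\ref{l.rossi} to $H+c|z|^2$ and let $c\to0$. For $H=\pm(x_1+2t)y_1$ this maximum is $o(t^2)$ by \eqref{e.yL}. Hence $y_1=o(t)$ on $Y_t$, and so also on $Y_{2t}$.

Now fix $z^0\in Y_t$ and take
\[
H=\pm y_\alpha-2\mu t^{-2}\left((x_1-x_1^0)^2-y_1^2\right).
\]
By \eqref{e.nu}, $|y|\le2\mu$ on $Y_{2t}$. Thus $H\le o(\mu)$ on $Y_{2t}\cap\{x_1=-2t\}$, and the same bound holds on $Y_{2t}\cap L$ by \eqref{e.yL}. Since $H(z^0)\ge\pm y^0_\alpha$, this proves \eqref{e.y}.

\smallskip
\textit{Step 3. We show that $a(t)=o(t)$.}
Let $R(\tau)=\frac12\tau^2\log(1/\tau)$. This function is increasing for small $\tau$, and $\rho=(1+o(1))R(d)$. Write $\Lev u(h)=\sum u_{z_\alpha\bar z_{\alpha'}}h_\alpha\bar h_{\alpha'}$ for the Levi form, and $h=(h',h'')\in\cx^l\times\cx^{n-l}$. By \eqref{e.hess}, almost everywhere off $L$,
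\begin{equation}\label{e.levi}
\Lev\rho(h)\ge\Lambda\left(\tfrac14|h'|^2+\tfrac12|h''|^2-o(1)|h|^2\right).
\end{equation}
Fix $\kappa\ge64$. We claim that, for all sufficiently small $t$,
\begin{equation}\label{e.rec}
a(t/\kappa)\le16\kappa^{-2}\mu(t).
\end{equation}
Suppose that this fails for a small $t$, and consider on $Y_t$ the function
\[
W_1=\left(\rho/R(\mu)\right)^{1/4}+2\beta/t.
\]
On $\{x_1=-t\}$ we have $W_1\le-1+o(1)$. On the other hand, $Y_{t/\kappa}$ contains a point with $16\kappa^{-2}\mu<d\le\mu$. There $R(d)/R(\mu)\ge(d/\mu)^2$, so
\[
W_1\ge4/\kappa-2/\kappa-o(1)>1/\kappa.
\]
Thus the maximum of $W_1$ over $Y_t$ exceeds $1/\kappa$ and is attained at a point $z^*$ with $x_1>-t$. Since $\beta(z^*)\le0$, we have $\rho(z^*)>\kappa^{-4}R(\mu)$, and hence $d(z^*)\ge\frac12\kappa^{-2}\mu$ for small $t$. By $(*)$, $z^*\notin L$.

It follows from \eqref{e.nu}, \eqref{e.y} and $|z^*|^2\le t\le\mu$ that $\nabla\rho=\Lambda\left((0,w)+o(d)\right)$ near $z^*$. Therefore
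\[
|\partial\rho(h)|^2/\rho\le\Lambda\left(\tfrac12|h''|^2+o(1)|h|^2\right).
\]
Together with \eqref{e.levi} and $\Lambda/\rho=(2+o(1))d^{-2}$, this gives almost everywhere near $z^*$
\[
\Lev(\rho^{1/4})(h)=\tfrac14\rho^{-3/4}\left(\Lev\rho(h)-\tfrac34|\partial\rho(h)|^2/\rho\right)\ge\frac{\rho^{1/4}}{20\,d^2}\,|h|^2.
\]
As $\beta\in C^{1,1}$, we obtain
\[
\Lev W_1(h)\ge\left(\frac1{20\kappa d^2}-\frac Ct\right)|h|^2.
\]
Since $d^2=o(t)$, the function $W_1$ is strictly plurisubharmonic near $z^*$. This contradicts Lemma~\ref{l.rossi} and proves \eqref{e.rec}.

For $f(t)=a(t)/t$, inequality \eqref{e.rec} gives $f(t/\kappa)\le\frac12f(2t)+16/\kappa$. The function $f$ is bounded on compact subintervals of its domain, so iteration yields $\limsup_{t\to0}f(t)\le32/\kappa$. Since $\kappa$ is arbitrary, $a(t)=o(t)$.

\smallskip
\textit{Step 4. The contradiction.}
Let $a=a(t)$ and $A=8R(a)/t^2$. By Step 3, $A=o(\log(1/a))$. Consider on $Y_t$ the function
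\[
W_2=\rho-A\max(0,-\beta-t/4)^2.
\]
On $\{x_1=-t\}$ we have $W_2\le\rho-2R(a)<0$ by \eqref{e.beta}. At points of $Y\setminus L$ close to $0$ we have $W_2=\rho>0$. So the maximum of $W_2$ over $Y_t$ is positive, and it is attained at a point $z^*\notin S$ with $x_1>-t$. By $(*)$, $z^*\notin L$. Since $\Lambda(z^*)\ge\log(1/a)$, estimate \eqref{e.levi} gives almost everywhere near $z^*$
\[
\Lev W_2(h)\ge\left(\tfrac15\log(1/a)-CA\right)|h|^2,
\]
with $C$ independent of $t$. For small $t$ the coefficient is positive, which contradicts Lemma~\ref{l.rossi}.
\end{proof}

\subsection{Proof of the main results}

\begin{proof}[Proof of Theorem~\ref{t.main}]
Let $\rho$ be the function of Proposition~\ref{p.pot} for $q=p$, so that $S=\{p\}$. In a punctured neighbourhood of $p$ we have $\rho>0$ and $\nabla\rho\ne0$ by \eqref{e.rho}. In such a neighbourhood $\rho$ is strictly plurisubharmonic off $L$ by \eqref{e.hess}, and it is steep at each point of $L$ by (iii). Let $\e$ be so small that all this holds on $\cball{p}{\e}\setminus\{p\}$.

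If $Y$ were nonempty, it would contain points other than $p$, and $\rho|_Y$ would attain its maximum at some $z^*\ne p$. This is impossible by Lemma~\ref{l.rossi} if $z^*\notin L$, and by Proposition~\ref{p.max} if $z^*\in L$. Hence $\widehat K=K$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{c.approx}]
Let $\mathcal P(K)$ be the closure of the polynomials in $C(K)$. The theorem of O'Farrell, Preskenis and Walsh \cite{OPW} (see also \cite[\S6.3]{St}), combined with the Oka--Weil theorem, states the following. If $K$ is polynomially convex, $K'\subset K$ is compact with $\mathcal P(K')=C(K')$, and $K\setminus K'$ is contained in a totally real $C^1$ submanifold, then $\mathcal P(K)=C(K)$.

The strata are isotropic, hence totally real, and each $L_j$ satisfies the hypotheses of Theorem~\ref{t.main}. So for small $\e$ all the sets $K_j=L_j\cap\cball{p}{\e}$ are polynomially convex. Starting from $K_0=\{p\}$, we get $\mathcal P(K_j)=C(K_j)$ for all $j$ by induction. By the Tietze theorem this equality passes to compact subsets of $K_s$.
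\end{proof}

\begin{proof}[Proof of Corollary~\ref{c.examples}]
All the sets listed are subanalytic. In (i), the ball and its image can be stratified so that $f$ maps strata submersively onto strata \cite{DM}. Hence $\om_{\rm st}$ vanishes on the strata of the image, which is therefore isotropic. The normal forms of the umbrellas are polynomial maps of this kind. The sets in (ii) and (iii) are clearly isotropic. For the last assertion, a dilation moves $K$ into a small ball about the vertex, and $\mathcal P(K)=C(K)$ implies polynomial convexity.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Construction of the Stratification}\label{s.strat}

From now on the setting is real and Euclidean. The word \textit{definable} means globally subanalytic; in particular, compact subanalytic sets are definable. We use freely the basic properties of this class, such as analytic cell decomposition \cite{DM}. Our main tool is the preparation theorem of Parusi\'nski \cite{P} and Lion and Rolin \cite{LR}, in the form recalled in \cite[\S2]{CM}:

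\smallskip
\textit{Given finitely many definable subsets of $\rl^m_x\times\rl_y$ and finitely many definable functions on this space, there is a finite partition into definable cylinders, compatible with the subsets, with the following property. Each cylinder is either the graph of an analytic function of $x$, or a band between two such graphs (which may be $\pm\infty$). For each band there is an analytic definable function $\theta(x)$, whose graph misses the band, such that every given function has there the form}
\begin{equation}\label{e.prep}
f=M_0\cdot u(M_1,\dots,M_\ell),\qquad M_\alpha=a_\alpha(x)\,|y-\theta(x)|^{p_\alpha}.
\end{equation}
\textit{Here the $a_\alpha$ are analytic and definable, $p_\alpha\in\mathbb Q$, the map $(M_1,\dots,M_\ell)$ is bounded, and $u$ is analytic and nonvanishing near the closure of its image.}

\subsection{Admissible vectors}
For a number or a vector $a$ put
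\[
E(a)=a\log(1/|a|),\qquad E(0)=0.
\]
A \textit{marking} $\D$ of $\rl^m$ consists of a finite partition of $\rl^m$ into definable analytic submanifolds, called pieces, and a finite family of definable functions, each of which is analytic and of constant sign (possibly zero) on every piece. A \textit{refinement} of $\D$ has a finer partition and a larger family. Any marking has a refinement which is compatible with finitely many given definable sets and contains finitely many given definable functions. Partially defined functions are extended by zero.

\begin{defn}
Let $\eta\in\{0,1\}$. A vector $v$ at $x\in\rl^m$ is \textit{$\eta$-admissible} for $\D$, with constant $C$, if it is tangent to the piece through $x$ and
\[
|D_vf-\eta E(f(x))|\le C|f(x)|\quad\text{for all functions $f$ of $\D$}.
\]
The derivative is taken along the piece.
\end{defn}

We usually omit the constant. In every statement below, the constants in the conclusion depend only on the fixed data and on the constants in the hypothesis, and not on the points. A vector admissible for a refinement of $\D$ is admissible for $\D$.

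\begin{lemma}\label{l.lift}
For every marking $\D$ of $\rl^m\times\rl^l$ there is a marking $\D'$ of $\rl^m$ with the following property. If $v$ is $\eta$-admissible for $\D'$ at $x$, then for every $y\in\rl^l$ there is $w$ such that $(v,w)$ is $\eta$-admissible for $\D$ at $(x,y)$.
\end{lemma}

\begin{proof}
By induction we may assume that $l=1$. Apply the preparation theorem to the pieces and functions of $\D$. Choose $\D'$ compatible with the bases of the cylinders and containing the following functions: those whose graphs define the cylinders, all the $\theta$ and $a_\alpha$, and $f(x,h(x))$ for each function $f$ of $\D$ and each cylinder $\{y=h(x)\}$.

Let $A$ be the part of the cylinder through $(x,y)$ that lies over the piece of $\D'$ through $x$. It is a manifold contained in a piece of $\D$. If $A$ is a graph $y=h(x)$, then $w=D_vh$ has the required property. If $A$ is a band, put
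\[
w=D_v\theta+\eta E(y-\theta(x)).
\]
For a function $f$ on $A$ with $f(x,y)\ne0$ let
\[
\delta(f)=\frac{D_{(v,w)}f}{f(x,y)}+\eta\log|f(x,y)|.
\]
We must show that $\delta(f)=O(1)$ for the functions of $\D$ that are not identically zero on $A$. The operation $\delta$ takes products to sums, and $\delta(|y-\theta|^p)=0$ by the choice of $w$. So each $M_\alpha$ in \eqref{e.prep} either vanishes on $A$ or satisfies $\delta(M_\alpha)=\delta(a_\alpha)=O(1)$. For $\alpha\ge1$ the function $M_\alpha$ is bounded, and hence
\[
D_{(v,w)}M_\alpha=\eta E(M_\alpha)+O(|M_\alpha|)=O(1).
\]
Thus $u(M_1,\dots,M_\ell)$ has bounded derivative along $(v,w)$. Its modulus lies between two positive constants, so its $\delta$ is bounded, and $\delta(f)=O(1)$.
\end{proof}

\begin{lemma}\label{l.two}
For every marking $\D$ of $\rl^m$ there is a refinement $\D^*$ with the following property. If $v$ is $\eta$-admissible for $\D^*$ at $y$, then at every $x\in\rl^m$ there is a vector $w$, $\eta$-admissible for $\D$, such that
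\begin{equation}\label{e.two}
w=v+\eta E(x-y)+O(|x-y|).
\end{equation}
\end{lemma}

\begin{proof}
Take a marking of $\rl^m_y\times\rl^m_x$ which is compatible with the products of $\rl^m_y$ and the pieces of $\D$, and which contains the functions $f(x)$ of $\D$ and the differences $x_\alpha-y_\alpha$. Apply Lemma~\ref{l.lift}, and let $\D^*$ be a common refinement of $\D$ and the resulting marking. We obtain an $\eta$-admissible $w$ with
\[
w_\alpha-v_\alpha=\eta E(x_\alpha-y_\alpha)+O(|x_\alpha-y_\alpha|).
\]
This gives \eqref{e.two}, since $|a_\alpha|\log(|a|/|a_\alpha|)\le|a|$ for any vector $a$.
\end{proof}

We also need a gradient estimate of a kind familiar in Lipschitz geometry; compare \cite{KP}, \cite{HY}.

\begin{lemma}\label{l.grad}
For every definable function $f$ on $\rl^l$, $l\ge1$, there is a closed nowhere dense definable set $Z\ne\emptyset$, off which $f$ is analytic and $|\nabla f|\dist(\cdot,Z)\le C|f|$.
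\end{lemma}

\begin{proof}
On a band, \eqref{e.prep} gives $|y-\theta(x)|\,|\partial f/\partial y|\le C|f|$, and $|y-\theta(x)|$ is at least the distance from $(x,y)$ to the graph of $\theta$. Apply this with each coordinate in the role of $y$. Let $Z$ contain the boundaries of all the cylinders and the closures of the graphs of all the functions $\theta$ that occur.
\end{proof}

\subsection{The strata}
Given compact sets $L_0\subset\dots\subset L_s$ in a Euclidean space, we write
\[
S_0=L_0,\qquad S_j=L_j\setminus L_{j-1},\qquad d_j=\dist(\cdot,L_j),\qquad d_{-1}=1.
\]
If $S_j$ is a manifold and $x\in S_j$, then $P_x$ is the orthogonal projection onto $T_xS_j$, and $P_x^\perp=I-P_x$.

\begin{prop}\label{p.strat}
Let $X$ be a compact subanalytic subset of a closed ball $B\subset\rl^m$, let $x_0\in X$, and let $F$ be a $C^2$ embedding of a neighbourhood of $B$ into $\rl^N$. There are compact sets $L_0\subset\dots\subset L_s=F(X)$, with $F^{-1}(L_j)$ subanalytic, such that $L_0$ is finite and contains $F(x_0)$, and each $S_j$ is a $C^2$ submanifold. Moreover, one can define $\eta$-admissible vectors at the points of the strata so that the following holds.
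\begin{enumerate}[(a)]
\item If $j\ge1$ and $x,x'\in S_j$, then $|P_x^\perp(x'-x)|\le C|x'-x|^2/d_{j-1}(x)$. If also $|x'-x|\le c\,d_{j-1}(x)$, where $c\in(0,1)$ is a fixed constant, then $x$ and $x'$ are joined in $S_j$ by a $C^1$ path of length at most $C|x'-x|$.
\item An $\eta$-admissible vector $v$ at $x\in S_j$ is tangent to $S_j$, and $D_vP=O(1)$.
\item The zero vector is $0$-admissible, and on each compact subset of $S_j$ it is $1$-admissible. If $v$ is $\eta$-admissible at $x\in S_j$, then so is $v+u$ for every $u\in T_xS_j$ with $u=O(d_{j-1}(x))$.
\item If $i<j$ and $v$ is $\eta$-admissible at $y\in S_i$, then at every $x\in S_j$ there is an $\eta$-admissible vector $w$ satisfying \eqref{e.two}.
\end{enumerate}
\end{prop}

\begin{proof}
Suppose first that $F$ is the identity. We remove strata from $X$ one at a time and attach a marking to each. Begin with $A=X$ and a marking $\D$ which contains the coordinate functions and has $\{x_0\}$ as a piece.

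Let $l=\dim A\ge1$. By a \textit{patch} of $A$ we mean a nonempty, relatively open, definable subset which, after a permutation of the coordinates, is the graph of an analytic map with bounded differential over an open subset of $\rl^l$. Finitely many disjoint patches cover $A$ up to a set of dimension less than $l$. To see this, sort the regular points of dimension $l$ according to the largest Pl\"ucker coordinate of the tangent plane, and take cell decompositions. Choose such a family with the least number of patches, and let $G$ be one of them, the graph of $h:\Omega\to\rl^{m-l}$.

Refine $\D$ so that it is compatible with $G$ and contains the entries of $Dh$, viewed as functions on $G$. Let $Z\subset\rl^l$ be a closed nowhere dense definable set which contains the projections of the pieces in $G$ of dimension less than $l$, and which is as in Lemma~\ref{l.grad} for $f(t,h(t))$, for every function $f$ of $\D$. The graph $S$ of $h$ over $\Omega\setminus Z$ is the new stratum, and we attach $\D$ to it. It is open in $A$. Now replace $A$ by $A\setminus S$ and $\D$ by $\D^*$, and repeat.

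At each step either $\dim A$ drops, or it is unchanged and the least number of patches drops. So we arrive at a finite set $L_0\ni x_0$. We attach to it a refinement of the last marking in which its points are pieces. Number the strata in reverse order of removal, and let $\D_j$ be the marking attached to $S_j$. A vector at a point of $S_j$ is called $\eta$-admissible if it is so for $\D_j$. For $i<j$ the marking $\D_i$ refines $\D_j^*$, and (d) follows from Lemma~\ref{l.two}.

Properties (b) and (c) are trivial for $j=0$. Let $j\ge1$, let $x=(t,h(t))\in S_j$, and let $\delta$ be the distance from $t$ to the complement of $\Omega\setminus Z$. Over a shortest segment from $t$ to this complement, the graph of $h$ converges to a point of $L_j\setminus S_j=L_{j-1}$. Hence $d_{j-1}(x)\le C\delta$. By the choice of $Z$ we have $|D^2h|\le C/\delta$ on the ball of radius $\delta/2$ about $t$. This proves (a) when $|x'-x|\le c\,d_{j-1}(x)$, and in the remaining case the inequality in (a) is trivial.

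Near $x$ the piece of $\D_j$ through $x$ coincides with $S_j$. The entries of $Dh$ are bounded and belong to $\D_j$, so they have bounded derivatives along admissible vectors. This gives (b). Every function $f$ of $\D_j$ is, locally on $S_j$, either identically zero or nowhere zero, which gives the first part of (c). The second part follows from the estimate $|D_uf|\le C|u|\,|f(x)|/\delta$ for $u\in T_xS_j$.

For general $F$ we take the images of the strata, and call $DF(x)v$ admissible at $F(x)$ when $v$ is admissible at $x$. The map $F$ is bi-Lipschitz on $B$, so (c) is preserved. So is (a), since
\[
F(x')-F(x)=DF(x)(x'-x)+O(|x'-x|^2).
\]
Admissible vectors are bounded, because each $\D_j$ contains the coordinate functions. The new projection is a smooth function of $DF(x)$ and the old projection, so (b) is preserved. Finally, \eqref{e.two} implies
\begin{align*}
DF(x)w-DF(y)v&=\eta\,DF(y)(x-y)\log\frac1{|x-y|}+O(|x-y|)\\
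&=\eta E(F(x)-F(y))+O(|x-y|),
\end{align*}
which gives (d).
\end{proof}

By (c), tangent vectors of length $d_{i-1}(y)$ at $y\in S_i$ are $0$-admissible. Hence (b) and (d) give
\begin{align}
\|D_uP\|&\le C|u|/d_{i-1}(y),&&u\in T_yS_i,\label{e.curv}\\
\|P_x^\perp P_y\|&\le C|x-y|/d_{i-1}(y),&&y\in S_i,\ x\in S_j,\ i<j.\label{e.verdier}
\end{align}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The Principal Part of the Potential}\label{s.princ}

We work in $\rl^N$ with the strata of Proposition~\ref{p.strat}. Fix a small $c_0\in(0,1/3)$ and put $T_j=\{d_j<c_0d_{j-1}\}$.

Let $x\in T_j$. Any point $y$ of $L_j$ nearest to $x$ lies in $S_j$ and satisfies $d_{j-1}(y)\ge\frac23d_{j-1}(x)$. It is unique if $c_0$ is small. This is clear for $j=0$, and for $j\ge1$ property (a) gives
\[
|x-y'|^2\ge|x-y|^2+(1-Cc_0)|y'-y|^2,\qquad y'\in S_j.
\]
Denote this point by $\pi_j(x)$. By the inverse function theorem, applied on the normal bundle, $\pi_j$ is of class $C^1$ on $T_j$, and $D\pi_j(x)=(I-\mathcal A)^{-1}P_y$. Here $\mathcal A$ is the shape operator of $S_j$ for the normal vector $x-y$, and $\|\mathcal A\|\le Cd_j(x)/d_{j-1}(x)$ by \eqref{e.curv}. Hence $r_j=d_j^2/2$ is of class $C^2$ on $T_j$, and
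\begin{equation}\label{e.r}
\nabla r_j(x)=x-\pi_j(x),\qquad D^2r_j(x)=P^\perp_{\pi_j(x)}+O(d_j/d_{j-1}).
\end{equation}

Let $\Delta_j$ be a small multiple of the regularized distance to $L_{j-1}$ \cite[Chapter VI, \S2]{Ste}. Thus $\Delta_j$ is smooth off $L_{j-1}$, and
\[
C^{-1}d_{j-1}\le\Delta_j\le\tfrac12c_0d_{j-1},\qquad|D\Delta_j|\le C,\qquad|D^2\Delta_j|\le C/d_{j-1}.
\]
For $j=0$ take $\Delta_0=c_0/2$. Fix a smooth function $\vartheta\ge0$ on $\rl$ with $\vartheta(t)=0$ for $t\le0$ and $\vartheta(t)=t$ for $t\ge1$. Off $L_j$ define
\[
\lambda_j=\vartheta\left(\log(\Delta_j/d_j)\right),\qquad\Phi_j=\lambda_jr_j,
\]
and let $\Phi_j=0$ on $L_j$. The support of $\lambda_j$ in $\rl^N\setminus L_j$ is contained in $T_j$. So $\lambda_j$ and $\Phi_j$ are of class $C^2$ off $L_j$, and on bounded sets
\begin{equation}\label{e.lambda}
\lambda_j=\log(d_{j-1}/d_j)+O(1),\qquad D\lambda_j=O(1/d_j),\qquad D^2\lambda_j=O(1/d_j^2).
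\end{equation}
In particular, $\lambda_jd_j/d_{j-1}=O(1)$. From \eqref{e.r} and \eqref{e.lambda} we get, off $L_j$,
\begin{equation}\label{e.Phi}
\nabla\Phi_j(x)=\lambda_j\,(x-\pi_j(x))+O(d_j),\qquad D^2\Phi_j(x)=\lambda_jP^\perp_{\pi_j(x)}+O(1),
\end{equation}
where the terms containing $\lambda_j$ are read as zero outside $T_j$. Both $\Phi_j/d_j$ and $\nabla\Phi_j$ tend to zero with $d_j$. Hence $\Phi_j$ is a nonnegative $C^1$ function on $\rl^N$ which vanishes on $L_j$ together with its gradient.

Now fix $q\in S_k$. For $k\le j\le s$ put
\[
\Psi_j=\Phi_k+\dots+\Phi_j.
\]
We call $\Psi_s$ the \textit{principal part} of the potential at $q$. All points below lie in a small neighbourhood of $q$. There $d_{k-1}$ lies between two positive constants, so \eqref{e.lambda} gives
\begin{equation}\label{e.sum}
\lambda_k+\dots+\lambda_j=\log(1/d_j)+O(1)\quad\text{off } L_j.
\end{equation}

\begin{lemma}\label{l.hess}
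Let $j>k$, let $y\in S_j$, and let $\nu$ be a unit vector normal to $T_yS_j$. If $|x-y|\le\frac12d_{j-1}(y)$, then
\[
D^2\Psi_{j-1}(x)\,\nu=\nu\log\frac1{d_{j-1}(y)}+O(1).
\]
\end{lemma}

\begin{proof}
The numbers $d_{j-1}(x)$ and $d_{j-1}(y)$ are comparable. In view of \eqref{e.Phi} and \eqref{e.sum}, it suffices to show that $\lambda_i(x)P_{\pi_i(x)}\nu=O(1)$ whenever $k\le i<j$ and $x\in T_i$. We have $|x-y|\le d_{j-1}(x)\le d_i(x)$, so $|y-\pi_i(x)|\le2d_i(x)$. By \eqref{e.verdier},
\[
|P_{\pi_i(x)}\nu|\le\|P_y^\perp P_{\pi_i(x)}\|\le Cd_i(x)/d_{i-1}(x).
\]
Since $\lambda_id_i/d_{i-1}$ is bounded, the lemma follows.
\end{proof}

The next lemma says that $\nabla\Psi_j$ obeys the same rule \eqref{e.two} as $1$-admissible vectors.

\begin{lemma}\label{l.rule}
Let $j\ge k$. For every $x\notin L_j$ there is $y\in L_j$ such that $|x-y|\le Cd_j(x)$ and
\[
\nabla\Psi_j(x)=\nabla\Psi_j(y)+E(x-y)+O(|x-y|).
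\]
\end{lemma}

\begin{proof}
For $j=k$ take $y=\pi_k(x)$ and use \eqref{e.Phi} and \eqref{e.sum}. Let $j>k$, and assume the lemma for $j-1$.

If $x\notin T_j$, keep the point $y\in L_{j-1}$ given for $j-1$. It has the required properties, because $d_{j-1}(x)\le d_j(x)/c_0$ and $\nabla\Phi_j$ vanishes at $x$ and at $y$.

If $x\in T_j$, take $y=\pi_j(x)$. Then $x-y$ is normal to $T_yS_j$ and $|x-y|=d_j(x)\le\frac12d_{j-1}(y)$. Integrating Lemma~\ref{l.hess} along the segment from $y$ to $x$, we obtain
\[
\nabla\Psi_{j-1}(x)-\nabla\Psi_{j-1}(y)=(x-y)\log\frac1{d_{j-1}(x)}+O(|x-y|).
\]
By \eqref{e.lambda} and \eqref{e.Phi},
\[
\nabla\Phi_j(x)-\nabla\Phi_j(y)=(x-y)\log\frac{d_{j-1}(x)}{|x-y|}+O(|x-y|).
\]
The sum of these two identities is the assertion.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Final Step: the Correction}\label{s.final}

It remains to make the gradient of the principal part tangent to the strata by adding a $C^{1,1}$ function. We use the following case of Whitney's extension theorem \cite[Chapter VI, \S2.3]{Ste}:

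\smallskip
\textit{Let $A\subset\rl^N$ be compact, and suppose that $e:A\to\rl^N$ satisfies}
\begin{equation}\label{e.whitney}
|e(x')-e(x)|\le C|x'-x|,\qquad|\langle e(x),x'-x\rangle|\le C|x'-x|^2,\qquad x,x'\in A.
\end{equation}
\textit{Then there is $\chi\in C^{1,1}(\rl^N)$ with $\chi=0$ and $\nabla\chi=e$ on $A$.}

\begin{lemma}\label{l.corr}
For every smooth function $b$ near $q\in S_k$ there is a $C^{1,1}$ function $\psi^b$ near $q$ such that $\psi^b=b$ on $S_k$ and $\Psi_s+\psi^b$ has tangent gradient.
\end{lemma}

\begin{proof}
For $j=k,\dots,s$ we construct $\psi_j\in C^{1,1}$, equal to $b$ on $S_k$, such that $\nabla(\Psi_j+\psi_j)$ is $1$-admissible, with a uniform constant, at all points of $L_j$ near $q$. The neighbourhood of $q$ may shrink at each step. By Proposition~\ref{p.strat}(b), the function $\psi^b=\psi_s$ then has the required properties.

On $S_k$ near $q$ the field $e=P^\perp\nabla b$ is normal and of class $C^1$, so it satisfies \eqref{e.whitney}. Take the corresponding $\chi$ and put $\psi_k=b-\chi$. On $S_k$ we get $\nabla(\Psi_k+\psi_k)=P\nabla b$, which is $1$-admissible near $q$ by (c).

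Let $j>k$, and put $\xi=\nabla(\Psi_{j-1}+\psi_{j-1})$. On $S_j$ write
\[
\xi=\tau+e,\qquad\tau=P\xi,\quad e=P^\perp\xi.
\]
Let $x\in S_j$, and let $y\in L_{j-1}$ be the point given by Lemma~\ref{l.rule} for $\Psi_{j-1}$. Since $\nabla\psi_{j-1}$ is Lipschitz,
\[
\xi(x)=\xi(y)+E(x-y)+O(d_{j-1}(x)).
\]
The vector $\xi(y)$ is $1$-admissible. By (d), there is a $1$-admissible vector $w$ at $x$ with $\xi(x)=w+O(d_{j-1}(x))$. In view of (b) and (c), it follows that
\begin{equation}\label{e.small}
e(x)=O(d_{j-1}(x))\quad\text{and}\quad\tau(x)\text{ is $1$-admissible}.
\end{equation}

Next we differentiate $e$ along a $C^1$ path in $S_j$ with unit velocity $u$. The field $\xi$ is locally Lipschitz off $L_{j-1}$, so almost everywhere on the path
\[
D_ue=P^\perp D_u\xi-(D_uP)e-(D_uP)\tau.
\]
We claim that all three terms are bounded. If $\nu$ is a unit normal vector, then by Lemma~\ref{l.hess}
\[
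\langle D^2\Psi_{j-1}\,u,\nu\rangle=\langle u,D^2\Psi_{j-1}\,\nu\rangle=O(1).
\]
Since $\psi_{j-1}\in C^{1,1}$, this bounds the first term. The second is bounded by \eqref{e.curv} and \eqref{e.small}. For the third, the symmetry of the second fundamental form gives $(D_uP)\tau=(D_\tau P)u$, which is bounded by (b) and \eqref{e.small}. Thus $D_ue=O(1)$.

Extend $e$ by zero to $L_{j-1}$. We verify \eqref{e.whitney} for $x,x'\in L_j$ near $q$. If $|x'-x|\ge c\,d_{j-1}(x)$, then $d_{j-1}(x)$ and $d_{j-1}(x')$ are both $O(|x'-x|)$, and the two inequalities follow from \eqref{e.small}. Otherwise both points lie in $S_j$. The first inequality then follows by integrating $D_ue$ along the path given by (a). The second follows from \eqref{e.small} and the inequality in (a), because $e(x)$ is normal to $S_j$.

Take the corresponding $\chi$ and put $\psi_j=\psi_{j-1}-\chi$. Since $\nabla\Phi_j=0$ on $L_j$, the gradient of $\Psi_j+\psi_j$ equals $\xi$ on $L_{j-1}$ and $\tau$ on $S_j$. It is therefore $1$-admissible on $L_j$, and the induction is complete.
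\end{proof}

\begin{proof}[Proof of Proposition~\ref{p.pot}]
By Nash's theorem \cite{N}, a neighbourhood of $p$ with the metric $g$ has a smooth isometric embedding $\iota$ into some $\rl^N$. (For $\om=\om_{\rm st}$ one takes the identity.) Let $B$ be a small closed ball centred at $x_0=\phi^{-1}(p)$. Apply Proposition~\ref{p.strat} to $X\cap B$ and $F=\iota\circ\phi$. Pull the strata back by $\iota$ to a neighbourhood $U$ of $p$ which meets $\iota^{-1}(L_0)$ only at $p$ and in which $L$ coincides with $\phi(X\cap B)$. We identify $U$ with $\iota(U)\subset\rl^N$.

Let $q\in S_k$. Property (i) follows from \eqref{e.verdier} for $j>k$, and from the $C^2$ smoothness of $S_k$ for $j=k$. Given $b$, extend it smoothly to a neighbourhood of $q$ in $\rl^N$, and define there
\[
d=d_k,\qquad\rho=\Psi_s+\psi^0,\qquad\beta=\psi^b-\psi^0.
\]
By Lemma~\ref{l.corr}, $\rho$ and $\beta$ have tangent gradient, and $\beta=b$ on $S_k$.

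On $S_k$ the function $\psi^0$ vanishes and its gradient is tangent to $S_k$, so this gradient is zero. Hence $\psi^0=O(d^2)$ and $\nabla\psi^0=O(d)$. For $j>k$, formulas \eqref{e.lambda} and \eqref{e.Phi} give
\[
\Phi_j=O(d_{j-1}^2)=O(d^2),\qquad\nabla\Phi_j=O(d_{j-1})=O(d).
\]
Since $\lambda_k=\Lambda+O(1)$, this proves \eqref{e.rho}. The operators $\lambda_jP^\perp$ in \eqref{e.Phi} are nonnegative, so off $L$
\[
D^2\Psi_s(x)\ge\Lambda P^\perp_{\pi_k(x)}-C\,I\ge\Lambda\left(P_q^\perp-o(1)I\right).
\]

Now restrict all these functions to $U$. The $g$-gradient of a restriction is the orthogonal projection of the ambient gradient onto the tangent space of $U$, so tangency to the strata is preserved. On vectors tangent to $U$, the Hessian of $\Psi_s|_U$ differs from the ambient one by $O(|\nabla\Psi_s|)=O(1)$, and $\psi^0|_U$ is of class $C^{1,1}$. This gives \eqref{e.hess}. The Hessian of $r$ at $q$ is given by \eqref{e.r}. Thus (ii) and (iv) hold.

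Finally, near $q'\in S_j$, $j>k$, put
\[
\gamma=\Psi_{j-1}+\psi^0,\qquad\sigma=\Phi_j+\dots+\Phi_s.
\]
Since $q'\notin L_{j-1}$, the function $\gamma$ is $C^{1,1}$ near $q'$. Further, $\sigma(q')=0$ and $\sigma\ge\Phi_j=\frac12\lambda_jd_j^2$, where $\lambda_j\to\infty$ at $q'$ by \eqref{e.lambda}. Near $q'$ the function $d_j$ is comparable to the distance to $S_j$ in $\cx^n$. This proves (iii), and with it Proposition~\ref{p.pot} and Theorem~\ref{t.main}.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\end{document}
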